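\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\acts}{\curvearrowright}

\title{Thin cones over $C(7)$ small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbott and Hume proved that thin cones over a $C'(\frac1{24})$ presentation give actions on hyperbolic spaces, and that these are acylindrical if the presentation is uniformly power-free. We prove both statements for $C(7)$ presentations, hence for $C'(\frac16)$ presentations; the constants $7$ and $\frac16$ are optimal. More generally, we give necessary and sufficient conditions for hyperbolicity and for acylindricity in the graphical $Gr(7)$ setting. We deduce that the thin cones over a finitely generated $C(7)$ presentation are dominated by one cobounded hyperbolic action only when they are all equivalent. For actions which need not be cobounded, we show that the threshold for the number of pieces in a relator is logarithmic in its length.
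\end{abstract}

\maketitle

\section{Introduction}

A group typically has many actions on hyperbolic spaces, and Abbott, Balasubramanya and Osin \cite{ABO} arranged the cobounded ones into a poset. For generating sets $X,X'$ of $G$, write $X\preceq X'$ if the elements of $X'$ have bounded $X$--length, and call $X$ and $X'$ equivalent if $X\preceq X'\preceq X$. The classes $[X]$ for which $\Cay(G,X)$ is hyperbolic form a poset $\mathcal H(G)$. Those for which the action is also acylindrical form a subposet $\mathcal{AH}(G)$.

\subsection{Small cancellation groups}
Let $G$ be the group defined by a graph $\Gamma=\bigsqcup\Gamma_i$ labelled by a set $S$; definitions are recalled in Section~\ref{sec:prelim}. A classical presentation $\mathcal P=\langle S\mid r_1,r_2,\dots\rangle$ is the case where $\Gamma_i$ is a cycle labelled by $r_i$. Call a word \textbf{readable} if it labels a path in $\Gamma$. Let $L\subseteq G$ consist of $S^{\pm1}$ and the readable words, and let $P\subseteq L$ consist of $S^{\pm1}$ and the pieces. Under the $Gr(6)$ condition each $\Gamma_i$ embeds in $\Cay(G,S)$. Given a symmetric set $X$ with $P\subseteq X\subseteq L$, the \textbf{cone} $\Gamma_i^X$ is the subgraph of $\Cay(G,X)$ induced on the vertices of $\Gamma_i$.

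\begin{definition}
The set $X$ is \textbf{thin} if the cones $\Gamma_i^X$ are uniformly hyperbolic. The classes of thin sets form the \textbf{poset of thin cones} $\TC(\Gamma)$.
\end{definition}

This poset was introduced for classical presentations by Abbott and Hume \cite{AH}.\footnote{They ask $X$ to contain the subwords of relators which are products of four pieces. Adding these changes neither the class of $X$ nor its thinness.} Its least element is $[L]$. Gruber and Sisto \cite{GS} proved that $[L]\in\mathcal H(G)$ under the $Gr(7)$ condition. Coulon and Gruber \cite[Theorem 5.10]{CG} proved that $[L]\in\mathcal{AH}(G)$ under the graphical $C'(\frac16)$ condition together with a restriction on readable powers. The main theorem of \cite{AH} says that $\TC(\mathcal P)\subseteq\mathcal H(G)$ if $\mathcal P$ is $C'(\frac1{24})$, and that $\TC(\mathcal P)\subseteq\mathcal{AH}(G)$ if $\mathcal P$ is also \textbf{uniformly power-free}: for some $n$, no non-trivial $n$--th power is a subword of a cyclic conjugate of a relator. Abbott and Hume note that their method stops at $C'(\frac1{14})$, and raise the possibility that $C'(\frac16)$ suffices.

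We show that no metric condition is needed at all, and we replace the sufficient conditions by equivalences. The following notion is modelled on the restriction in \cite{CG}.

\begin{definition}
The graph $\Gamma$ is \textbf{tame} if there is $p\geq2$ such that, whenever $w$ is cyclically reduced and $w^p$ is readable, every power of $w$ is readable.
\end{definition}

\begin{thmi}\label{thm:main}
Let $\Gamma$ be a $Gr(7)$--labelled graph defining a group $G$, and let $X$ be a symmetric set with $P\subseteq X\subseteq L$.
\begin{enumerate}
\item $\Cay(G,X)$ is hyperbolic if and only if $X$ is thin.
\item Suppose that each group $\Aut(\Gamma_i)$ is finite. Then $G\acts\Cay(G,X)$ is acylindrical if and only if $\Gamma$ is tame and the actions $\Aut(\Gamma_i)\acts\Gamma_i^X$ are uniformly acylindrical.
\end{enumerate}
\end{thmi}

Neither $S$ nor the $\Gamma_i$ need be finite. Even for $X=L$, part (ii) goes beyond the metric setting of \cite{CG}.

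\begin{cori}\label{cor:classical}
Let $\mathcal P$ be a $C(7)$ presentation of $G$, for instance a $C'(\frac16)$ presentation. Then $\TC(\mathcal P)\subseteq\mathcal H(G)$. If $\mathcal P$ is uniformly power-free, then $\TC(\mathcal P)\subseteq\mathcal{AH}(G)$.
\end{cori}

\subsection{Accessibility}
A group is \textbf{$\mathcal H$--accessible} if $\mathcal H(G)$ has a largest element, and similarly for $\mathcal{AH}$. It is \textbf{weakly} $\mathcal H$-- or $\mathcal{AH}$--accessible if the poset is dominated by a single action of the corresponding kind which need not be cobounded.

For a classical presentation write $r_i=w_i^{k_i}$, where $w_i$ is not a proper power. Let $N_i$ be the least number of factors in a decomposition of the word $w_i$ into pieces and single letters. Abbott and Hume find thin cones with no common hyperbolic upper bound when there are arbitrarily long relators $r_i$, not proper powers, whose pieces have length $O(|r_i|^{1/2}/\log|r_i|)$. This forces $N_i$ to have order at least $|r_i|^{1/2}\log|r_i|$. For cobounded actions, no growth rate is required.

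\begin{thmi}\label{thm:dichotomy}
Let $\mathcal P$ be a $C(7)$ presentation of $G$ with $S$ finite.
\begin{enumerate}
\item If $\sup_iN_i<\infty$, then $\TC(\mathcal P)=\{[L]\}$.
\item If $\sup_iN_i=\infty$, there are thin sets $X_t$, $t\in[0,\frac14]$, no two of which have a common upper bound in $\mathcal H(G)$. If $\mathcal P$ is tame then every $[X_t]$ lies in $\mathcal{AH}(G)$, so $G$ is not $\mathcal{AH}$--accessible.
\end{enumerate}
\end{thmi}

For general actions a growth rate is required, and we determine it.

\begin{thmi}\label{thm:log}
Put $\nu(\mathcal P)=\limsup_i N_i/\log_2(1+|r_i|)$.
\begin{enumerate}
\item If $\mathcal P$ is a $C(7)$ presentation with $S$ finite and $\nu(\mathcal P)=\infty$, then no action on a hyperbolic space dominates two of the $X_t$. Hence $G$ is not weakly $\mathcal H$--accessible, and if $\mathcal P$ is tame it is not weakly $\mathcal{AH}$--accessible.
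\item For all $\lambda,c>0$ there is a uniformly power-free $C'(\lambda)$ presentation on $12$ generators, with $c<\nu(\mathcal P)<\infty$, such that a single acylindrical action on a hyperbolic space dominates every element of $\TC(\mathcal P)$.
\end{enumerate}
\end{thmi}

Part (ii) concerns thin cones only: we do not decide whether those groups are weakly accessible.

\subsection*{Small cancellation constants}
The presentation $\langle a,b,c\mid abca^{-1}b^{-1}c^{-1}\rangle$ of $\ZZ^2*\ZZ$ is uniformly power-free. It satisfies $C(6)$, and $C'(\lambda)$ for every $\lambda>\frac16$. Here $L$ is finite, so $\Cay(G,L)$ is not hyperbolic. Thus the constants in Corollary~\ref{cor:classical} cannot be improved. Under $Gr(6)$ we show that $\TC(\Gamma)$ is either contained in $\mathcal H(G)$ or disjoint from it (Theorem~\ref{thm:hyp}).

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains background. In Section~\ref{sec:cones} we study polygons whose sides are chains of relators. One Euler characteristic count replaces the classification of bigons and quadrangles used in \cite{AH}. Section~\ref{sec:hyp} treats hyperbolicity and Section~\ref{sec:acyl} treats acylindricity. Theorems~\ref{thm:dichotomy} and~\ref{thm:log} are proved in Section~\ref{sec:access}.

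\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolicity}
Hyperbolic spaces are geodesic, and $\delta$--hyperbolic means that triangles are $\delta$--slim. The \textbf{$K$--area} of a closed path in a graph is its area in the complex obtained by attaching a $2$--cell along every closed path of length at most $K$. We use the following standard facts.
\begin{itemize}
\item[(H1)] A connected graph is hyperbolic if and only if there are $K,A$ such that every closed path $c$ has $K$--area at most $A|c|$. In a $\delta$--hyperbolic graph, $K$ and $A$ depend only on $\delta$ \cite[III.H.2]{BH}.
\item[(H2)] In a hyperbolic graph there is $m$ such that every closed path of positive length has a non-geodesic subpath of length at most $m$ \cite[III.H.1.13--14]{BH}.
\item[(H3)] Turning each member of a family of uniformly quasiconvex connected subgraphs of a hyperbolic graph into a clique gives a hyperbolic graph \cite[Proposition 2.6]{KR}.
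\item[(H4)] In a $\delta$--hyperbolic space, a geodesic lies within $\delta\log_2l+1$ of any path with the same endpoints and length at most $l$, where $l\geq1$ \cite[III.H.1.6]{BH}.
\item[(H5)] A finite group acting on a $\delta$--hyperbolic graph has a vertex orbit whose diameter is bounded in terms of $\delta$ \cite[III.$\Gamma$.3.3]{BH}.
\end{itemize}

\subsection{Acylindrical actions}
An isometric action is \textbf{acylindrical} if for each $\varepsilon$ there are $M,N$ such that, for all points $x,y$ at distance at least $M$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$. A family of actions is \textbf{uniformly acylindrical} if the same $M(\varepsilon),N(\varepsilon)$ work for all of them. On a graph it suffices to consider vertices. An action $G\acts H$ with basepoint $o$ \textbf{dominates} a generating set $X$ if there is $K$ with $d_X(g,h)\leq Kd_H(go,ho)+K$ for all $g,h\in G$.

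\subsection{Small cancellation theory}
We follow \cite{Gr,GS}. The edges of $\Gamma$ are oriented and labelled by $S$, in such a way that reduced paths have reduced labels. The group $G$ is generated by $S$, with the labels of closed paths as relations. Maps between labelled graphs preserve labels. We assume that the components $\Gamma_i$ are pairwise non-isomorphic. We also assume that every letter occurs, adding an isolated edge for each missing letter.

A \textbf{piece} is a word labelling two paths in $\Gamma$ which do not differ by an automorphism of $\Gamma$. A path with such a label is also called a piece. Subpaths and reductions of pieces are pieces. The \textbf{$Gr(q)$ condition} says that a closed path in $\Gamma$ which is a concatenation of fewer than $q$ pieces is null-homotopic. For a union of cycles this is the classical $C(q)$ condition, and $C'(\frac16)$ implies $C(7)$.

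\emph{Throughout, $\Gamma$ satisfies $Gr(q)$ with $q\geq6$.} Every map $\Gamma_i\to\Cay(G,S)$ is then an embedding \cite[Lemma 4.1]{Gr}, and we call its image a \textbf{relator}. The stabiliser of this relator in $G$ is $\Aut(\Gamma_i)$. The relators containing a given path correspond to the paths in $\Gamma$ with the same label, up to automorphism. So a path lies in a relator exactly when its label is readable, and in two distinct relators exactly when it is a piece. The $Gr(q)$ condition gives the following.
\begin{itemize}
\item[(U)] Two reduced paths in a relator which have the same endpoints, and consist of fewer than $q$ pieces in total, are equal.
\end{itemize}
If $q\geq7$, then $\Cay(G,L)$ is hyperbolic \cite[\S3]{GS}.

\subsection{Diagrams}
We fill closed paths in $\Cay(G,S)$ by van Kampen diagrams in which the boundary of each face maps to a simple closed path in a relator. That relator is unique, and we call it the relator of the face. A diagram is \textbf{reduced} if the faces on the two sides of each interior edge have distinct relators. Every closed path bounds a reduced diagram; see \cite[Lemma 2.13]{Gr} and \cite[\S2.3]{GS}.

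A \textbf{disc component} of a diagram is a maximal subdiagram $E$ homeomorphic to a disc. A \textbf{branch vertex} of $E$ is a vertex of $\partial E$ with degree at least $3$ in $E$. We use the usual curvature count in this form.

\begin{lemma}\label{lem:curv}
Let $E$ be a reduced disc diagram with $f$ faces and $b$ branch vertices. Suppose $c$ other vertices of $\partial E$ are marked, and the marked and branch vertices cut $\partial E$ into pieces. Then $c-b\geq6+(q-6)f$.
\end{lemma}

\begin{proof}
Suppress the unmarked vertices of degree $2$, leaving $v$ vertices and $e$ edges. Each edge is now a piece, so each face has at least $q$ edges. Hence $2e\geq qf+b+c$. Counting degrees gives $2e\geq3v-c$. Therefore
\[6=6v-6e+6f\leq2c-2e+6f\leq c-b-(q-6)f.\qedhere\]
\end{proof}

\section{Coned-off graphs}\label{sec:cones}

\subsection{Chains of relators}
Let $W$ be the graph whose vertices are the relators, two being adjacent if they intersect. A \textbf{chain} is a sequence of relators in which consecutive terms intersect. The graph $W$ is the $1$--skeleton of the Wise complex, whose systolic geometry is studied in \cite{OP}. The lemmas in this subsection are in the spirit of that work, but we prove them directly.

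A \textbf{polygon} on relators $R_1,\dots,R_n$ is a closed path $p_1\cdots p_n$, where $p_j$ is a possibly trivial path in $R_j$. In a diagram for it, the edges of the boundary path coming from $p_j$ have \textbf{colour} $j$. The diagram is \textbf{taut} if it is reduced and no edge of colour $j$ lies on a face with relator $R_j$. The next device is familiar from \cite{GS}.

\begin{lemma}\label{lem:taut}
After replacing each $p_j$ by a path in $R_j$ with the same endpoints, a polygon bounds a taut diagram. The same holds if the closed path has an additional uncoloured subpath, which is left unchanged.
\end{lemma}

\begin{proof}
Start with a reduced diagram. If an edge of colour $j$ lies on a face with relator $R_j$, delete the open edge and the open face, and reroute $p_j$ along the rest of the boundary of that face. The result is reduced and has fewer faces.
\end{proof}

Let $E$ be a disc component of a taut diagram. The boundary path of the diagram traverses the edges of $\partial E$ once each, in their cyclic order. We mark the vertices of $\partial E$ which have degree $2$ in $E$ and at which the colour changes. An arc between consecutive marked or branch vertices has one colour and lies on one face, so by tautness it is a piece. Thus Lemma~\ref{lem:curv} applies.

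If $J$ is an interval of colours, the edges of $\partial E$ with colours in $J$ form a path. Let $c_J$ and $b_J$ be the numbers of marked and branch vertices in its interior. We call $J$ a \textbf{geodesic side} if $(R_j)_{j\in J}$ is a geodesic in $W$.

\begin{lemma}\label{lem:sides}
If $J$ is a geodesic side, then $c_J\leq b_J+2$. Consequently, if $q\geq7$, the colours are partitioned into geodesic sides, and $s$ of these sides have an edge in $\partial E$, then $E$ has at most $3s-6$ faces. In particular $s\geq3$.
\end{lemma}

\begin{proof}
Assume $c_J\geq2$, and let $\tau$ be the subpath from the first to the last of these $c_J$ vertices. The colours $i$ and $j$ immediately before and after $\tau$ satisfy $j-i\geq c_J$. The branch vertices cut $\tau$ into at most $b_J+1$ arcs, each lying on a face. The relators of these faces form a chain joining $R_i$ to $R_j$, so $j-i\leq b_J+2$.

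For the consequence, at most $s$ marked vertices are not interior to a side. Hence $c-b\leq3s$, and we apply Lemma~\ref{lem:curv}.
\end{proof}

\begin{proposition}\label{prop:detour}
Let $u,v$ be vertices of a relator $R$. Let $R_1,\dots,R_n$ be a chain of relators different from $R$, with $u\in R_1$ and $v\in R_n$. Then $u$ and $v$ are joined in $R$ by a concatenation of at most $n$ pieces. Moreover, the intersection of two distinct relators is empty or a tree.
\end{proposition}

\begin{proof}
By induction on $n$ we may assume that:
\begin{itemize}
\item[(a)] no shorter chain of relators different from $R$ joins $u$ to $v$;
\item[(b)] no vertex of $R$ lies in $R_i\cap R_j$ with $i<j$.
\end{itemize}
Indeed, if (b) fails we treat $R_1,\dots,R_i$ and $R_j,\dots,R_n$ separately.

Take a polygon $p_0p_1\cdots p_n$ on $R,R_1,\dots,R_n$, with $p_0$ running from $v$ to $u$, which bounds a taut diagram $D$. Suppose $D$ has a disc component, and let $J=\{1,\dots,n\}$. We claim that $c_J\leq b_J+2$. Define $\tau,i,j$ as in Lemma~\ref{lem:sides}, and cut $\tau$ at its branch vertices. An arc with a single colour lies in one of $R_1,\dots,R_n$. An arc with several colours lies on a face whose relator is not $R$, by (b). So $\tau$ is covered by a chain of at most $b_J+1$ relators different from $R$, and (a) gives $c_J\leq j-i\leq b_J+2$. Thus $c-b\leq4$, contrary to Lemma~\ref{lem:curv}.

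Hence $D$ is a tree. The arc joining the endpoints of $p_0$ in $D$ lies in the image of $p_0$. It is also covered by the images of $p_1,\dots,p_n$, each of which meets it in a subarc. So it maps to a concatenation of at most $n$ paths, each in some $R\cap R_j$. This proves the first statement. For $n=1$ it shows that $R\cap R_1$ is connected, and a cycle in $R\cap R_1$ would be a single piece.
\end{proof}

\subsection{Constructing new graphs}
For Theorem~\ref{thm:log}(ii) we need to allow cones with extra vertices.

\begin{definition}
A \textbf{coned-off graph} is a simplicial graph $Z$ whose vertex set contains $G$, written as a union of connected subgraphs $Z_R$, one \textbf{cone} for each relator $R$, such that:
\begin{enumerate}
\item $Z_R\cap G$ is the vertex set of $R$, and each vertex outside $G$ lies in just one cone;
\item distinct vertices joined in $R$ by an edge or a piece are adjacent in $Z_R$;
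\item left multiplication extends to an action of $G$ on $Z$ with $gZ_R=Z_{gR}$.
\end{enumerate}
\end{definition}

If $P\subseteq X\subseteq L$, then $\Cay(G,X)$, with loops and repeated edges discarded, is a coned-off graph whose cones are the copies of the $\Gamma_i^X$. Two vertices lying in two distinct relators are joined by a piece in each, so these cones agree with those of \cite{AH}.

We call the vertices of $Z$ \textbf{points}. The \textbf{incidence graph} $Y$ is the bipartite graph on points and relators in which $x$ is adjacent to $R$ when $x\in Z_R$. Points outside $G$ are leaves of $Y$. We have $d_Y=2d_L$ on $G$, $d_Y=2d_W$ on relators, and $d_Y\leq2d_Z$ on points. In particular $Y$, $W$ and $\Cay(G,L)$ are equivariantly quasi-isometric.

\begin{lemma}\label{lem:isom}
If two points of $Z_R$ are joined in $Y$ by a path of length $m$ avoiding the vertex $R$, then their distance in $Z_R$ is at most $m/2$. Each cone is isometrically embedded in $Z$.
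\end{lemma}

\begin{proof}
We may assume the path is embedded and non-trivial. Then all its points lie in $G$, and Proposition~\ref{prop:detour} gives the first statement. A path of length $m$ in $Z$ with no edge in $Z_R$ gives a path of length $2m$ in $Y$ avoiding $R$. The second statement follows.
\end{proof}

A \textbf{projection} of a point $x$ to $R$ is the penultimate vertex of a geodesic in $Y$ from $x$ to $R$. It lies in $Z_R$, and equals $x$ if $x\in Z_R$. The usual bounded geodesic image argument applies.

\begin{lemma}\label{lem:proj}
If $Y$ is hyperbolic, there is $B\geq1$ with the following property. Let $u,v$ be projections of points $x,y$ to $R$.
\begin{enumerate}
\item If some geodesic $[x,y]$ in $Y$ avoids $R$, then $d_Z(u,v)\leq B$.
\item In all cases, $d_Z(u,v)\leq B\max\{1,d_Z(x,y)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be $\delta$--hyperbolic with $\delta$ an integer, and take geodesics $[R,x]$ and $[R,y]$ through $u$ and $v$. Starting at $u$, follow $[R,x]$ for $\delta$ steps or until it ends. Then take a shortest path to $[x,y]\cup[R,y]$, arriving at $u'$. This route has length at most $2\delta$ and avoids $R$. If $u'\in[R,y]$, continue to $v$ in at most $2\delta$ steps. Define $v'$ symmetrically. In the remaining case $u',v'\in[x,y]$, and we join them along $[x,y]$ in at most $4\delta+2$ steps. So $u$ and $v$ are joined by a path of length at most $8\delta+2$ avoiding $R$, and (i) holds with $B=4\delta+1$.

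If $x,y$ are equal or adjacent in $Z$, then either both lie in $Z_R$ or (i) applies. Summing along a geodesic of $Z$ gives (ii).
\end{proof}

\section{Hyperbolicity of coned-off graphs}\label{sec:hyp}

The next theorem, with the hyperbolicity of $\Cay(G,L)$ for $q\geq7$, proves Theorem~\ref{thm:main}(i). It is analogous to the results on actions induced from hyperbolically embedded subgroups in \cite{AHO,ABO}, with relators in place of cosets.

\begin{theorem}\label{thm:hyp}
Let $\Gamma$ satisfy $Gr(6)$. A coned-off graph $Z$ is hyperbolic if and only if $\Cay(G,L)$ is hyperbolic and the cones of $Z$ are uniformly hyperbolic.
\end{theorem}

\begin{proof}
If $Z$ is hyperbolic, then by Lemma~\ref{lem:isom} its cones are uniformly hyperbolic and uniformly quasiconvex. Turning them into cliques gives a graph quasi-isometric to $Y$, which is hyperbolic by (H3).

For the converse, take $m$ from (H2) for $Y$. Take $A$ and $K\geq m^2$ such that (H1) holds in every cone. Consider a closed path $c=c_1\cdots c_n$ in $Z$, where the \emph{segment} $c_j$ runs from $x_{j-1}$ to $x_j$ in a specified cone $Z_{R_j}$. Its \emph{shadow} is the closed path $x_0,R_1,x_1,\dots,R_n,x_n$ in $Y$. We prove by induction on $n$ that the $K$--area of $c$ is at most
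\[A|c|+(2Am^2+1)n.\]
Since single edges may be taken as segments, (H1) then shows that $Z$ is hyperbolic.

For $n\geq1$, let $\alpha$ be a shortest non-geodesic subpath of the shadow, so $|\alpha|\leq m$. If $\alpha$ has the form $R,x,R$, merge the two segments. If it has the form $x,R,x$, fill the closed segment inside its cone and delete it. In both cases the induction proceeds.

Otherwise let $\beta$ be a geodesic with the same endpoints as $\alpha$. All proper subpaths of $\alpha$ are geodesic, so $\alpha\cup\beta$ is an embedded cycle of length less than $2m$. For each relator on this cycle, its two neighbours on the cycle are at distance less than $m$ in its cone, by Lemma~\ref{lem:isom}. Joining them by geodesics in the cones produces a closed path $\sigma$ in $Z$ of length at most $m^2$, whose shadow is $\alpha\cup\beta$.

Let $\gamma$ be the subpath of $c$ formed by the segments corresponding to interior vertices of $\alpha$. Write $\sigma=\gamma'\gamma''^{-1}$, where $\gamma'$ has the same shadow as $\gamma$. Each segment of $\gamma$ forms a closed path in a cone with the matching segment of $\gamma'$. Hence $\gamma\gamma''^{-1}$ has area at most $A(|\gamma|+m^2)+1$.

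Replace $\gamma$ by $\gamma''$ in $c$. At each endpoint of $\alpha$ which is a relator, merge the two consecutive segments in its cone. The new shadow has $\beta$ in place of $\alpha$, so the new path has at most $n-1$ segments. Its length is at most $|c|-|\gamma|+m^2$. Adding the two area bounds completes the induction.
\end{proof}

\section{Acylindricity of actions on coned-off graphs}\label{sec:acyl}

In this section $q\geq7$, so $Y$ is hyperbolic. We prove the following, which contains Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:acyl}
Suppose each $\Aut(\Gamma_i)$ is finite. The action of $G$ on a coned-off graph $Z$ is acylindrical if and only if $\Gamma$ is tame and the stabilisers of the relators act uniformly acylindrically on their cones.
\end{theorem}

\subsection{Seams}
We show that two long geodesics of $W$ with nearby endpoints carry a common path of $\Cay(G,S)$. Where they share no relator, either geodesic determines this path up to boundedly many choices.

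A \textbf{colouring} of a path in $\Cay(G,S)$ by a geodesic $(R_k)$ of $W$ assigns to each edge an index $k$ such that the edge lies in $R_k$, the indices being non-decreasing along the path. The colours of consecutive edges then differ by at most $1$.

\begin{lemma}\label{lem:common}
Let $R_0,\dots,R_n$ and $U_0,\dots,U_n$ be geodesics in $W$ with $d_W(R_0,U_0)\leq\varepsilon$ and $d_W(R_n,U_n)\leq\varepsilon$. Put $e=\varepsilon+7$ and suppose $n>2e$. Then some reduced path has colourings by both geodesics, each using every colour in $[e,n-e]$.
\end{lemma}

\begin{proof}
Join $R_n$ to $U_n$ and $U_0$ to $R_0$ by geodesics. Their interior vertices, with the two given geodesics, support a polygon with two long geodesic sides and two short, possibly empty, ones. Choose this polygon to bound a taut diagram $D$. By Lemma~\ref{lem:sides}, every disc component has at most $6$ faces and has an edge on a short side.

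Let $D_-$ be the image of the short side from $U_0$ to $R_0$, which may be a vertex, together with the disc components having an edge on that side. It is connected. Any relator containing the image of a vertex of $D_-$ is within $e$ of both $R_0$ and $U_0$. Define $D_+$ likewise at the other end. Since $n>2e$, the vertex sets of $D_-$ and $D_+$ have disjoint images in $G$.

Let $\ell$ be a shortest path in $D$ from $D_-$ to $D_+$. Its edges lie on no face, so each of them separates $D_-$ from $D_+$. Both long sides therefore traverse every edge of $\ell$. The boundary path traverses an edge at most twice, so each long side, read from $D_-$ to $D_+$, traverses these edges once each and in order. This gives two colourings of the image of $\ell$ in $\Cay(G,S)$, and they restrict to colourings of its reduction. In each, the first colour is at most $e$ and the last is at least $n-e$.
\end{proof}

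Fix a geodesic $(R_k)$ and an interval of indices $I=[a,b]$ with $b>a$. A reduced path is \textbf{doubled over $I$} if it has a colouring by $(R_k)$ using the colours $a-1$ and $b+1$, and a colouring by a geodesic $(U_j)$ which contains no $R_k$ with $k\in I$. For such a path $\ell$, let $\ell_k$ be the subpath with colour $k$ in the first colouring.

\begin{proposition}\label{prop:seam}
There is a set of at most $2^{|I|}$ paths, called the \textbf{seams over $I$}, with the following property. For every $\ell$ doubled over $I$, some subpath of $\ell_a\cdots\ell_b$ containing $\ell_{a+2}\cdots\ell_{b-2}$ is a seam.
\end{proposition}

\begin{proof}
Let $k\in I$. If $U_j$ and $U_{j'}$ both meet $R_k$, then $|j-j'|\leq2$. Hence
\begin{equation}\label{eq:three}
\text{any subpath of $\ell$ lying in $R_k$ consists of at most three pieces.}
\end{equation}
Call $k\in I$ \emph{light} if $\ell_k$ consists of at most two pieces. The path $\ell_k\ell_{k+1}$ has at most four colours in the second colouring, and its two halves share at most one. So among any two consecutive indices in $I$, at least one is light.

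Let $T_k$ be the tree $R_k\cap R_{k+1}$. The path $\ell_k$ runs from $T_{k-1}$ to the disjoint tree $T_k$. Let $\beta_k$ be its subpath from the last vertex in $T_{k-1}$ to the next vertex in $T_k$. By \eqref{eq:three} and (U), the part of $\ell_k$ before $\beta_k$ lies in $T_{k-1}$, and the part after $\beta_k$ lies in $T_k$.

Suppose $k$ is light for two doubled paths, giving $\beta_k$ and $\beta'_k$. Choose reduced paths $\eta$ in $T_{k-1}$ and $\eta'$ in $T_k$ so that $\eta\beta_k\eta'$ has the same endpoints as $\beta_k'$. Both paths are reduced, and they consist of at most six pieces in total. By (U) they are equal. As $\beta_k'$ meets the two trees only at its endpoints, $\beta_k=\beta'_k$.

If $k<k'$ are successive light indices, then $k'\leq k+2$, so the part of $\ell$ between $\beta_k$ and $\beta_{k'}$ lies in $R_{k+1}$. By \eqref{eq:three} and (U), it is determined by its endpoints. Thus the subpath of $\ell$ beginning with the first light $\beta_k$ and ending with the last depends only on the set of light indices. These subpaths are the seams.
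\end{proof}

\subsection{Acylindricity}

\begin{lemma}\label{lem:stab}
Suppose each $\Aut(\Gamma_i)$ is finite. If $g$ stabilises distinct relators $R$ and $R'$, then $g=1$.
\end{lemma}

\begin{proof}
The element $g$ has finite order. The group $G$ acts freely on the vertices of $\Cay(G,S)$ and preserves the orientations of edges. So it suffices to find a non-empty $g$--invariant subtree of $\Cay(G,S)$. If $R$ meets $R'$, take $R\cap R'$.

Otherwise, consider two geodesics $R,U_1,\dots,U_{n-1},R'$ and $R,U'_1,\dots,U'_{n-1},R'$. A polygon on $R,U_1,\dots,U_{n-1},R',U'_{n-1},\dots,U'_1$ has two geodesic sides, so by Lemma~\ref{lem:sides} a taut diagram for it is a tree. In this tree, the arc joining the endpoints of the path in $R$ is covered by the other paths of the polygon. Among their relators only $U_1$ and $U_1'$ meet $R$, and those two paths contain opposite ends of the arc. Hence $R\cap U_1\cap U_1'\neq\emptyset$.

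It follows that the trees $R\cap g^jU_1$ intersect pairwise. Their union $T$ is connected and $g$--invariant, and each vertex of $T$ is joined in $T$ to a fixed basepoint by at most two pieces. Each edge of $T$ is a piece. So $\pi_1(T)$ is generated by closed paths made of at most five pieces, and $T$ is a tree.
\end{proof}

\begin{proposition}\label{prop:W}
If $\Gamma$ is tame and each $\Aut(\Gamma_i)$ is finite, then $G\acts W$ is acylindrical.
\end{proposition}

\begin{proof}
Fix an integer $\varepsilon\geq1$ and put $e=\varepsilon+7$. Let $R_0,\dots,R_n$ be a geodesic. We bound, in terms of $\varepsilon$ and the tameness constant $p$, the number of $g$ moving both $R_0$ and $R_n$ by at most $\varepsilon$. For such $g$, if $R_k$ meets $gR_j$ then $|k-j|\leq\varepsilon+1$, and if $R_k=gR_j$ then $|k-j|\leq\varepsilon$.

For $n$ large in terms of $\varepsilon$, choose two intervals $I_1,I_2$ of nine indices whose $(\varepsilon+3)$--neighbourhoods $I_1',I_2'$ lie in $[e+1,n-e-1]$ and are more than $2\varepsilon$ apart. Say $g$ is \emph{degenerate at $t$} if $R_k=gR_j$ for a pair $(k,j)$ with $k\in I_t'$ or $j\in I_t'$. Only boundedly many pairs can occur. If $g$ is degenerate at both $1$ and $2$, the two pairs have different $j$, so they determine $g$ by Lemma~\ref{lem:stab}. Hence there are boundedly many such $g$.

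Now suppose $g$ is not degenerate at $t$. Apply Lemma~\ref{lem:common} with $U_j=gR_j$ to obtain $\ell$. With respect to $(R_k)$, the path $\ell$ is doubled over $I_t$ and $g^{-1}\ell$ is doubled over $I'_t$. Let $\sigma$ and $\sigma'$ be the seams they contain. The two colours of an edge of $\ell$ differ by at most $\varepsilon+1$, so $g^{-1}\sigma$ is a subpath of $\sigma'$. The label of $\sigma$ is not readable, because $\sigma$ meets two relators at distance $4$. By Proposition~\ref{prop:seam} there are boundedly many pairs $(\sigma,\sigma')$. It remains to show that each pair arises from at most $p|I_t'|$ elements $g$.

The element $g$ is determined by the position in $\sigma'$ at which $g^{-1}\sigma$ starts. The path $\sigma'$ is a concatenation of at most $|I_t'|$ paths lying in relators. If the bound fails, one of these contains $p+1$ starting positions $s_0<\dots<s_p$. Let $m$ be the least gap between them, so $pm\leq s_p-s_0$. The occurrence starting at $s_0$ is not readable, so it extends beyond $s_p$. Thus the label of $\sigma$ has a readable prefix of length $pm$. It also has period $m$, since it occurs at two positions $m$ apart. So it is a prefix of a power of a word $w$ of length $m$, with $w^p$ readable. As $\sigma$ is reduced, $w$ is cyclically reduced. Tameness now makes the label of $\sigma$ readable, a contradiction.
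\end{proof}

The next lemma gives the necessity of tameness.

\begin{lemma}\label{lem:lox}
Let $w$ be cyclically reduced and $p\geq4$. Suppose $w^p$ is readable but some power of $w$ is not. Then $w^{p-2}$ is a piece, and $d_L(1,w^j)\to\infty$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell$ be the bi-infinite path through $1$ labelled by the powers of $w$. Let $\tau$ be a longest subpath of $\ell$ lying in a relator $R$, and put $m=|\tau|\geq p|w|$. By maximality $wR\neq R$, so the overlap of $\tau$ and $w\tau$ is a piece of length $m-|w|$. By periodicity, every subpath of $\ell$ of length at most $m-2|w|$ is a piece. In particular $w^{p-2}$ is a piece, and every subpath of $\ell$ lying in a relator consists of at most two pieces.

The path $\ell$ is embedded. Otherwise it has a simple closed subpath, which bounds a reduced disc diagram. The basepoint and the $b$ branch vertices cut the boundary into at most $b+1$ arcs. Mark the basepoint, unless it is a branch vertex, and at most one vertex in each arc, so as to cut the boundary into pieces. Then $c-b\leq2$, contrary to Lemma~\ref{lem:curv}.

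Let $\ell'$ be the subpath of $\ell$ from $1$ to $w^j$. A shortest chain of relators joining $w^j$ to $1$ has $n=d_L(1,w^j)$ terms and is a geodesic. Close up $\ell'$ along this chain, and apply Lemma~\ref{lem:taut} with $\ell'$ uncoloured. Suppose the diagram has a disc component $E$. Since $\ell'$ is embedded, its edges in $\partial E$ form a subpath of $\ell'$. Marked as above, the interior of this subpath contributes at most $1$ to $c-b$. The interior of the coloured part contributes at most $2$ by Lemma~\ref{lem:sides}, and the endpoints contribute at most $2$. This contradicts Lemma~\ref{lem:curv}.

So the diagram is a tree, and $\ell'$ is covered by $n$ subpaths lying in relators. Hence $j|w|\leq nm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
Suppose $G\acts Z$ is acylindrical. The actions on the cones are uniformly acylindrical by Lemma~\ref{lem:isom}. For $w$ and $p$ as in Lemma~\ref{lem:lox}, the $p-1$ distinct elements $1,w,\dots,w^{p-2}$ move every point $w^j$ by at most $1$, while $d_Z(1,w^j)\geq d_L(1,w^j)\to\infty$. Acylindricity therefore bounds $p$, so $\Gamma$ is tame.

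Conversely, assume the two conditions. By Proposition~\ref{prop:W}, $G\acts Y$ is acylindrical. Fix $\varepsilon\geq1$ and points $x,y$. Let $F$ be the set of elements moving both by at most $\varepsilon$ in $Z$, and hence by at most $2\varepsilon$ in $Y$. There is $M=M(\varepsilon)$ such that $|F|$ is bounded in terms of $\varepsilon$ whenever $d_Y(x,y)\geq M$.

Suppose instead that a geodesic $\alpha$ from $x$ to $y$ in $Y$ has length less than $M$. It has a subpath $u,R,v$ with $d_Z(u,v)\geq d_Z(x,y)/M$, and $u,v$ are projections of $x,y$ to $R$. Take $d_Z(x,y)$ so large that $d_Z(u,v)>B(2\varepsilon+1)$. For $g\in F$, Lemma~\ref{lem:proj}(ii) shows that the projections of $gx$ and $gy$ to $R$ are more than $B$ apart. By Lemma~\ref{lem:proj}(i), $R$ lies on $g\alpha$. So $g^{-1}R$ takes fewer than $M$ values.

If $g,h\in F$ give the same value, then $gh^{-1}$ stabilises $R$ and moves $x$ and $y$ by at most $2\varepsilon$. By Lemma~\ref{lem:proj}(ii) it moves $u$ and $v$ by at most $2B\varepsilon$. When $d_Z(x,y)$ is large enough, uniform acylindricity on the cones bounds the number of such elements. This bounds $|F|$.
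\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The first statement follows from Theorem~\ref{thm:main}(i). Suppose $\mathcal P$ is uniformly power-free with constant $n$. Then $|\Aut(\Gamma_i)|=k_i<n$, so the actions on the cones are uniformly acylindrical. If $w$ is cyclically reduced and $w^{n+1}$ labels a path in the cycle $\Gamma_i$, then $n|w|>|r_i|$. Rotation through $|w|$ edges therefore preserves the labelling, and all powers of $w$ are readable. So $\mathcal P$ is tame, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\section{Thin cones and $\mathcal{(A)H}$--inaccessibility}\label{sec:access}

In the first two subsections, $\mathcal P$ is a classical $C(7)$ presentation with $S$ finite.

\subsection{Star cones}
We adapt the laced cones of \cite{AH} so that they are invariant under rotations of the relators. Fix $r=w^k$ among the $r_i$, and a decomposition of $w$ into the least possible number $N$ of pieces and letters. This cuts the cycle labelled by $r$ into $kN$ factors, which we number cyclically. Let $\TT=\mathbb R/kN\ZZ$. Put $\phi(v)=j\in\TT$ if $v$ is the initial vertex or an interior vertex of the $j$--th factor.

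For an integer $a$, fold each of the $k$ arcs $[a+jN,a+(j+1)N]$ of $\TT$ in half. The quotient is a star with $k$ legs of length $N/2$. Let $\rho_a$ be the induced pseudometric on $\TT$, and also its pullback to the cycle by $\phi$. It is invariant under automorphisms of the cycle.

The endpoints of a piece or an edge are at $\rho_a$--distance at most $3$. This is clear if $N=1$. If $N\geq2$, minimality prevents a reduced piece from containing three consecutive factors, since two of them would lie in one copy of $w$.

\begin{lemma}\label{lem:sep}
Suppose $0<|a-b|\leq N/4$ and $\eta<|a-b|/2$. If $x,y\in\TT$ satisfy $\rho_a(x,y)\leq\eta$ and $\rho_b(x,y)\leq\eta$, then $d_\TT(x,y)\leq\eta$.
\end{lemma}

\begin{proof}
Write $\|s\|$ for the distance from $s$ to $N\ZZ$. In the first star, $x$ is at distance $\|x-a\|$ from the centre. So $\|x-a\|$ and $\|y-a\|$ differ by at most $\eta$, which means that $\|x-y\|\leq\eta$ or $\|x+y-2a\|\leq\eta$. The same holds for $b$. If $\|x-y\|>\eta$, we obtain $2|a-b|=\|2a-2b\|\leq2\eta$, which is false.

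Hence $y$ is within $\eta$ of some $x'=x+jN$. If $x'\neq x$ in $\TT$, then $2\|x-a\|=\rho_a(x,x')\leq2\eta$, and likewise $\|x-b\|\leq\eta$. This gives $|a-b|\leq2\eta$, which is again false.
\end{proof}

For $t\in[0,\frac14]$, equip every copy of $\Gamma_i$ with $\rho^t=\rho_{\lfloor tN_i\rfloor}$. Let $X_t$ consist of $S^{\pm1}$ and all $u^{-1}v$, where $u,v$ lie in a common such copy and $\rho^t(u,v)\leq3$ there. Then $P\subseteq X_t\subseteq L$.

\begin{lemma}\label{lem:star}
On each copy of $\Gamma_i$ we have $\rho^t/3\leq d_{X_t}\leq\rho^t+1$. The set $X_t$ is thin, and if $\mathcal P$ is tame then $[X_t]\in\mathcal{AH}(G)$.
\end{lemma}

\begin{proof}
Two vertices of a relator $R$ which both lie in another relator are joined by a piece in $R$. So distinct vertices of $R$ are adjacent in its cone exactly when $\rho^t\leq3$. The vertices of $R$ map onto the points of the star at integer distance from the centre. With Lemma~\ref{lem:isom}, this gives the inequalities. The cones are therefore uniformly quasi-isometric to trees.

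A non-trivial rotation moves a point at distance $s$ from the centre of the star by $2s$. If it moves vertices $u,v$ by at most $\varepsilon$ in the cone, then $\rho^t(u,v)\leq3\varepsilon$. So the actions on the cones are uniformly acylindrical, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Upper bounds}
Fix $s\neq t$ in $[0,\frac14]$, and put $\alpha_i=|\lfloor sN_i\rfloor-\lfloor tN_i\rfloor|$. Then $|s-t|N_i-1\leq\alpha_i\leq N_i/4$. Lemmas~\ref{lem:sep} and~\ref{lem:star} show that, for vertices $u,v$ in a copy of $\Gamma_i$,
\begin{equation}\label{eq:sep}
3\max\{d_{X_s}(u,v),d_{X_t}(u,v)\}\leq\eta<\alpha_i/2\quad\Longrightarrow\quad d_\TT(\phi(u),\phi(v))\leq\eta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(i) Let $X$ be thin. By (H5), each $\Aut(\Gamma_i)$ has an orbit of uniformly bounded diameter in $\Gamma_i^X$, and every vertex is within $N_i$ of that orbit. So the cones have uniformly bounded diameter, and $[X]=[L]$.

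(ii) Suppose $[X']\in\mathcal H(G)$ satisfies $X_s\preceq X'$ and $X_t\preceq X'$. As $S$ is finite, we may assume $S\subseteq X'$. Take $K$ from (H1) for $\Cay(G,X')$.

The coned-off graphs $\Cay(G,X_s)$ and $\Cay(G,X_t)$ have the same incidence graph, and hence the same projections. For a copy $R$ of $\Gamma_i$, choose a projection $\pi(g)\in R$ of each $g\in G$. By Lemma~\ref{lem:proj}(ii) there is $\eta\geq1$, independent of $i$, such that $\pi$ sends adjacent vertices of $\Cay(G,X')$ to vertices at distance at most $\eta/3$ in both $d_{X_s}$ and $d_{X_t}$. Choose $i$ with $\alpha_i>2\eta$ and $N_i>K\eta$.

By \eqref{eq:sep}, $\phi\circ\pi$ extends to a map $\Cay(G,X')\to\TT$ which sends each edge to a shortest arc, of length at most $\eta$. Closed paths of length at most $K$ map to loops shorter than $\TT$, which are null-homotopic. By (H1), all closed paths map to null-homotopic loops. But $\pi$ is the identity on $R$, so the cycle $R$ maps once around $\TT$. This is a contradiction. The last assertion follows from Lemma~\ref{lem:star}.
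\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(i)]
Suppose an action on a hyperbolic space $H$, with basepoint $o$, dominates $X_s$ and $X_t$. Cut a copy of $\Gamma_i$ into three paths whose $\phi$--images lie in three arcs subdividing $\TT$, each of length at least $N_i/3-1$. As $S$ is finite, the orbit map turns these into three paths in $H$ of length $O(|r_i|)$.

A geodesic triangle on their endpoints has a point uniformly close to all three sides. By (H4) there are vertices $u_1,u_2,u_3$, one on each path, with $d_H(u_jo,u_lo)=O(\log(1+|r_i|))$ for all $j,l$. By domination, their distances in $d_{X_s}$ and $d_{X_t}$ are at most $\eta/3$, where $\eta=C\log_2(1+|r_i|)$ and $C$ does not depend on $i$.

Since $\nu(\mathcal P)=\infty$, we can choose $i$ with $\alpha_i>2\eta$ and $N_i\geq12$. By \eqref{eq:sep}, the points $\phi(u_j)$ lie in an arc of length $2\eta<N_i/4$. This arc meets all three arcs of the subdivision, so it contains one of them. That is impossible, as $N_i/3-1\geq N_i/4$.
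\end{proof}

\subsection{Sharpness of the logarithmic bound}
We construct a group with both a classical and a graphical presentation, and attach horoballs to the relators of the latter. As in \cite{CG}, we control powers using the Thue--Morse word, which contains no cube \cite[Chapter 2]{Lo}.

\begin{proof}[Proof of Theorem~\ref{thm:log}(ii)]
We may assume $\lambda\leq\frac16$. Fix integers $K>2c$ and $M>6/\lambda$. Let $S=\{a_s,b_s,c_s\mid1\leq s\leq4\}$. The \emph{block} of type $s$ and size $m\geq1$ is the word $c_s\theta_mc_s$, where $\theta_m$ is the prefix of length $m$ of the Thue--Morse word in $a_s,b_s$.

For $n\geq M$ put $m_n=Kn2^n$. The graph $\Gamma_n$ has vertices $v_j,z_j$, for $j\in\ZZ/Kn\ZZ$, joined by arcs
\[A_j\colon v_j\to v_{j+1},\qquad B_j\colon v_{j+1}\to z_j,\qquad E_j,F_j\colon z_j\to v_j.\]
Label these by products of blocks of types $1,2,3,4$ respectively. Each $A_j$ and $B_j$ has $2^n$ blocks, with sizes in $[m_n,2m_n)$. Each $E_j$ and $F_j$ has $M$ blocks, with sizes in $[m_n^2,2m_n^2)$. There are enough sizes to use no block twice in $\Gamma=\bigsqcup\Gamma_n$. The labelling is reduced. The group $G$ defined by $\Gamma$ has the classical presentation $\mathcal P$ whose relators, for all $n$ and $j$, are
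\[A_1A_2\cdots A_{Kn},\qquad A_jB_jE_j,\qquad A_jB_jF_j.\]

\textbf{Step 1: $\Gamma$ is tame and satisfies $Gr(7)$.}
Each block in use labels exactly one path. So the groups $\Aut(\Gamma_n)$ are trivial, and a reduced piece of $\Gamma$ visits at most one endpoint of a block. Every cycle contains at least seven such endpoints, which gives $Gr(7)$.

Let $w$ be cyclically reduced with $w^3$ readable. A reduced path using only the letters $c_s^{\pm1}$ has length at most $2$, and one avoiding them lies in a cube-free word. So $w$ contains letters of both kinds, and $w^2$ contains a block or its inverse. The path labelled $w^3$ traverses that block twice, $|w|$ edges apart. Hence a cyclic conjugate of $w$ labels a closed path, and $\Gamma$ is tame. No relator of $\mathcal P$ repeats a block, so the same argument shows that $\mathcal P$ is uniformly power-free.

\textbf{Step 2: the pieces of $\mathcal P$.}
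A piece of $\mathcal P$ containing no whole block lies in two consecutive blocks. One containing a block labels a single path of $\Gamma$, which must lie on two of the listed cycles. So up to inversion it is a subword of some $A_jB_j$, and of $A_j$ if it occurs in $A_1\cdots A_{Kn}$.

The relators $A_jB_jE_j$ and $A_jB_jF_j$ have length at least $Mm_n^2$, and their pieces have length at most $6m_n^2$. The relator $A_1\cdots A_{Kn}$ has length between $m_n^2$ and $3m_n^2$, and its pieces have length at most $3m_n^2/(Kn)$. Thus $\mathcal P$ is $C'(\lambda)$.

Each $A_jB_j$ is a piece of $\mathcal P$. Each block is a product of the two pieces $c_s\theta_m$ and $c_s$, both being prefixes of all larger blocks of that type. So $N\leq2M+1$ for the relators $A_jB_jE_j$ and $A_jB_jF_j$. For $A_1\cdots A_{Kn}$ we have $N=Kn$, since no piece contains the midpoints of two of the $A_j$. Hence $\nu(\mathcal P)=K/2>c$.

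\textbf{Step 3: the action.}
For a copy $R$ of $\Gamma_n$, let $d_R(x,y)$ be the least number of edges and pieces \emph{of $\Gamma$} whose concatenation joins $x$ to $y$ in $R$. Let $Z_R$ be the combinatorial horoball over this graph metric. Its vertices are the pairs $(x,h)$ with $x\in R$ and $h\geq0$ an integer, where $(x,0)=x$. Edges join $(x,h)$ to $(x,h+1)$, and to $(y,h)$ when $0<d_R(x,y)\leq2^h$. Such horoballs are uniformly hyperbolic \cite[Theorem 3.8]{GM}. Their union $Z$ is a coned-off graph for $\Gamma$. By Theorems~\ref{thm:hyp} and~\ref{thm:acyl}, $Z$ is hyperbolic and $G\acts Z$ is acylindrical.

\textbf{Step 4: domination.}
Let $P'$ consist of $S^{\pm1}$ and the pieces \emph{of $\mathcal P$}. Every thin set for $\mathcal P$ contains $P'$, so it suffices to dominate $P'$. By Step 2, each vertex of the \emph{sector} $A_j\cup B_j\cup E_j\cup F_j$ is within $P'$--distance $2M$ of $v_j$, and $d_{P'}(v_j,v_{j+1})\leq1$.

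Let $x,y\in R$ be at distance $d\geq1$ in $Z_R$. If they lie in equal or consecutive sectors, then $d_{P'}(x,y)\leq4M+1$. Otherwise every path from $x$ to $y$ in $R$ crosses a whole arc $A_j$ or $B_j$, so $d_R(x,y)\geq2^n$ by Step 1. In the horoball $d_R(x,y)\leq d2^d\leq4^d$, so $n\leq2d$. In both cases
\[d_{P'}(x,y)\leq(4M+2K)d.\]
A geodesic of $Z$ between elements of $G$ is a concatenation of paths in cones with endpoints in $G$. Hence $d_{P'}\leq(4M+2K)d_Z$ on $G$.
\end{proof}

\begin{remark}
Proper powers explain the form of our criteria. Consider the relators $(c\,\theta_nc)^n$ for $n\geq100$, using blocks of one type. The arguments of Steps 1 and 2 show that this presentation is $C'(\frac1{24})$ and tame, with all $N_i\leq2$. So $\TC(\mathcal P)=\{[L]\}\subseteq\mathcal{AH}(G)$. However, the relators are not products of boundedly many pieces, and the presentation is power-free in the sense of \cite{AH} but not uniformly so. The criteria for $|\TC(\mathcal P)|=1$ and for non-acylindricity in \cite[Theorem 2]{AH} therefore need a restriction on the exponents $k_i$.
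\end{remark}

\end{document}
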